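\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{exl}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Gr}{\mathrm{Gr}_{i,n}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\e}{\bar e}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\supp}{supp}

\title[Quermassintegral Inequalities for Even Minkowski Valuations]
{A Short Proof of the Quermassintegral Inequalities for Even Minkowski Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Hofst\"atter, Kniefacz, and Schuster
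which compares the polar volume of an even Minkowski valuation with non-negative
spherical Crofton distribution to the classical and the affine quermassintegral
of the same degree. The equality cases previously required separate arguments
for the extreme and the intermediate degrees. Here they are obtained in all
degrees at once, from the rotations preserving a single subspace.
\end{abstract}

\maketitle

\section{Introduction}

Several basic functionals of the Brunn--Minkowski theory are averages of volumes
of projections. Let $\K$ be the set of convex bodies (non-empty, compact, convex
sets) in $\R^n$, and fix $n\geq 3$ and $1\leq i\leq n-1$. The $i$th
\emph{projection function} of $K\in\K$ assigns to each subspace $E$ in the
Grassmannian $\Gr$ the $i$-dimensional volume $V_i(K|E)$ of the orthogonal
projection of $K$ onto $E$. If this function is constant, $K$ is said to have
\emph{constant $i$-brightness}. For $K$ with non-empty interior, its means of
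order $1$ and $-n$ yield the \emph{quermassintegral} and Lutwak's \emph{affine
quermassintegral}~\cite{Lutwak1984},
\begin{equation}\label{eq:WA}
\begin{aligned}
W_{n-i}(K)&=\frac{\kappa_n}{\kappa_i}\int_{\Gr}V_i(K|E)\,dE,\\
A_{n-i}(K)&=\frac{\kappa_n}{\kappa_i}
\bigg(\int_{\Gr}V_i(K|E)^{-n}\,dE\bigg)^{-1/n}.
\end{aligned}
\end{equation}
Here $dE$ is the invariant probability measure and $\kappa_j$ is the volume of
the unit ball $B^j$. Confirming a conjecture of Lutwak, Milman and
Yehudayoff~\cite{MY} proved that
\begin{equation}\label{eq:MY}
A_{n-i}(K)^n\geq\kappa_n^{n-i}V_n(K)^i,
\end{equation}
and that equality characterizes ellipsoids.

Many rigid motion invariant functionals lie between the two means in
\eqref{eq:WA}. The first examples were given by polar volumes of projection
bodies (see \cite{Lutwak1984,Lutwak1985,BS}). Writing $h(L,\cdot)$ for the
support function of $L\in\K$, the classical projection body is defined by
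$h(\Pi_{n-1}K,u)=V_{n-1}(K|u^\perp)$, $u\in\Sph$. The map $\Pi_{n-1}$ is a
\emph{Minkowski valuation}, that is, a map $\Phi:\K\to\K$ such that
$\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex. All
Minkowski valuations in this note are continuous, translation invariant, and
$\SO(n)$ equivariant. We call $\Phi$ \emph{even} if $\Phi(-K)=\Phi K$, and
\emph{of degree $i$} if $\Phi(\lambda K)=\lambda^i\Phi K$ for $\lambda>0$.

The \emph{spherical Crofton distribution} of an even Minkowski valuation
$\Phi_i$ of degree $i$ is the $\mathrm{O}(i)\times\mathrm{O}(n-i)$ invariant
distribution $\delta$ on $\Sph$ for which
\begin{equation}\label{eq:crofton}
h(\Phi_iK,\cdot)=V_i(K|\,\cdot\,)\ast\delta,\qquad K\in\K.
\end{equation}
Extending work of Schuster~\cite{Schuster2010} and Schuster and
Wannerer~\cite{SW2015}, Hofst\"atter, Kniefacz, and Schuster~\cite{HKS} showed
that $\delta$ always exists and is unique. We need neither fact, since our proof
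applies to any non-negative $\delta$ satisfying \eqref{eq:crofton}. The purpose
of this note is to give a short proof of the main result of \cite{HKS}, in which
$\Phi_i^\circ K$ stands for the polar body of $\Phi_iK$.

\begin{thmintro}[\cite{HKS}]\label{thm:main}
Let $1\leq i\leq n-1$ and let $\Phi_i$ be an even Minkowski valuation of degree
$i$ with non-negative spherical Crofton distribution and
$\Phi_iB^n=\kappa_{n-1}B^n$. Then every $K\in\K$ with non-empty interior
satisfies
\begin{equation}\label{eq:main}
W_{n-i}(K)^n\geq\frac{\kappa_n^{n+1}}{\kappa_{n-1}^n}V_n(\Phi_i^\circ K)^{-1}
\geq A_{n-i}(K)^n.
\end{equation}
The first inequality is an equality precisely when $\Phi_iK$ is a Euclidean
ball. The second is an equality precisely when at least one of the following
holds:
\begin{enumerate}
\item[(a)] $K$ has constant $i$-brightness;
\item[(b)] $i=1$ and $\Phi_1L=\frac{\kappa_{n-1}}{2}(L+(-L))$ for all $L\in\K$;
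\item[(c)] $i=n-1$ and $\Phi_{n-1}=\Pi_{n-1}$.
\end{enumerate}
\end{thmintro}

The case $i=n-1$ is due to Haberl and Schuster~\cite{HaS} and the case $i=1$ to
Hofst\"atter and Schuster~\cite{HoS}. Berg and Schuster~\cite{BS} obtained
\eqref{eq:main} for valuations generated by zonoids of revolution. The only
earlier proof of the full theorem that we know of is the one in \cite{HKS},
which refers to \cite{HaS,HoS} for the second inequality in the two extreme
degrees. (A division by degree also appears in the recent account of the special
case of mean section bodies in \cite{BOS}.) For $2\leq i\leq n-2$, the equality
cases are settled in \cite{HKS} by linking rotated copies of an $\SO(n-1)$ orbit
in $\Gr$. This involves a classification of the orbits, the construction of a
subspace common to two copies, which needs $i\leq n-2$, and a distinction of
three cases. The first inequality is derived there from the representation of
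Minkowski valuations by area measures and a result on their Steiner points.

Our proof uses none of these ingredients. The point is that equality in Jensen's
inequality makes the integrand not just constant, but equal to its mean, and in
our situation this mean is a function on the \emph{sphere}. A single subspace in
the support of the Crofton measure then suffices: the rotations preserving it
force that function to be locally constant (Lemma~\ref{lem:rigid}). Exactly two
subspaces escape this argument, and they correspond to (b) and (c).

We keep two ideas from the earlier proofs. The inequalities themselves come from
Jensen's inequality, applied on the sphere as by Lutwak~\cite{Lutwak1975} and
combined with an average over $\SO(n)$ as in \cite{HaS,HoS,HKS}. Local constancy,
of a function on $\SO(n)$, also concludes the third case in \cite{HKS}. Moreover,
Lemma~\ref{lem:rigid} is an elementary instance of the classical fact that
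$\SO(n-1)$ is a maximal closed connected subgroup of $\SO(n)$ (see Montgomery
and Samelson~\cite{MS}); we prove it directly.

As in \cite{HKS}, Theorem~\ref{thm:main} and \eqref{eq:MY} together solve an
isoperimetric problem. This is the only place where \eqref{eq:MY} is used.

\begin{corintro}[\cite{HKS}]\label{cor:iso}
For $\Phi_i$ and $K$ as in Theorem~\ref{thm:main},
\[
V_n(\Phi_i^\circ K)V_n(K)^i\leq\frac{\kappa_n^{i+1}}{\kappa_{n-1}^n}.
\]
The extremal bodies are the ellipsoids if $\Phi_i$ is one of the maps in
\textup{(b)} and \textup{(c)}, and the Euclidean balls otherwise.
\end{corintro}

\section{Background material on Invariant Measures and Convolution}

Here we fix notation and write \eqref{eq:crofton} as an integral. We denote by
$du$, $dE$, and $d\vartheta$ the invariant \emph{probability} measures on $\Sph$,
$\Gr$, and $\SO(n)$, and we fix a pole $\e\in\Sph$ with stabilizer $\SO(n-1)$.
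By the uniqueness of invariant measures,
\begin{equation}\label{eq:haar}
\int_{\SO(n)}g(\vartheta\e)\,d\vartheta=\int_{\Sph}g\,du
\qquad\text{and}\qquad
\int_{\SO(n)}f(\vartheta F)\,d\vartheta=\int_{\Gr}f\,dE
\end{equation}
for all $g\in C(\Sph)$, $f\in C(\Gr)$, and $F\in\Gr$. If $L\in\K$ has positive
support function, then polar coordinates give
\begin{equation}\label{eq:polar}
V_n(L^\circ)=\kappa_n\int_{\Sph}h(L,u)^{-n}\,du.
\end{equation}

A non-negative distribution $\delta$ on $\Sph$ is a finite measure. Lift it to a
right $\SO(n-1)$ invariant measure on $\SO(n)$, and let $\widehat\delta$ be the
image of the lift under $\eta\mapsto\eta^{-1}\bar E$, where $\bar E$ is the base
point of $\Gr$. The convolution of $f\in C(\Gr)$ with $\delta$, induced from
$\SO(n)$, is by definition the continuous function on $\Sph$ given by
\[
(f\ast\delta)(\vartheta\e)=\int_{\Gr}f(\vartheta F)\,d\widehat\delta(F),
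\qquad\vartheta\in\SO(n).
\]
For $\Phi_i$ as in Theorem~\ref{thm:main}, the choice $K=B^n$ in
\eqref{eq:crofton} shows that $\widehat\delta$ has total mass
$\kappa_{n-1}/\kappa_i$. Hence, there is a probability measure $\mu$ on $\Gr$
such that
\begin{equation}\label{eq:rep}
h(\Phi_iK,\vartheta\e)
=\frac{\kappa_{n-1}}{\kappa_i}\int_{\Gr}V_i(K|\vartheta F)\,d\mu(F),
\qquad K\in\K,\ \vartheta\in\SO(n).
\end{equation}
No other property of $\Phi_i$ enters the proof.

\begin{exl}\label{ex:dirac}
If $i=1$ and $\mu$ is the unit mass at $\R\e$, then \eqref{eq:rep} reads
$h(\Phi_1K,u)=\frac{\kappa_{n-1}}{2}V_1(K|\R u)$. Since
$V_1(K|\R u)=h(K,u)+h(-K,u)$, this is the map in (b). If $i=n-1$ and $\mu$ is the
unit mass at $\e^\perp$, then \eqref{eq:rep} reads
$h(\Phi_{n-1}K,u)=V_{n-1}(K|u^\perp)$, which is the map in (c).
\end{exl}

\section{Proof of Theorem~\ref{thm:main}}

We begin with the lemma behind the equality cases.

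\begin{lem}\label{lem:rigid}
Let $F\in\Gr$ be different from $\R\e$ and $\e^\perp$. If $f:\Gr\to\R$ and
$g:\Sph\to\R$ satisfy
\[
f(\vartheta F)=g(\vartheta\e)\qquad\text{for all }\vartheta\in\SO(n),
\]
then $f$ and $g$ are constant.
\end{lem}

\begin{proof}
The compact connected group $G=\SO(F)\times\SO(F^\perp)$ preserves $F$. A vector
fixed by $G$ has zero component in each of the spaces $F$, $F^\perp$ that is not
a line. As $n\geq3$, at most one of them is a line, and by assumption that line
does not contain $\e$. Thus $G$ moves $\e$, and the distances $|\e-\tau\e|$,
$\tau\in G$, fill an interval $[0,\varepsilon]$ with $\varepsilon>0$.

Given $u,v\in\Sph$ with $|u-v|\leq\varepsilon$, choose $\tau\in G$ with
$|\e-\tau\e|=|u-v|$. There is an orthogonal map $\vartheta$ with $\vartheta\e=u$
and $\vartheta\tau\e=v$. Composing it, if necessary, with the reflection in a
linear hyperplane containing $u$ and $v$, we may take $\vartheta\in\SO(n)$. Then
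\[
g(u)=f(\vartheta F)=f(\vartheta\tau F)=g(v).
\]
So $g$ is locally constant and therefore constant. Since $\SO(n)$ acts
transitively on $\Gr$, the function $f$ is constant as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
f(E)=\frac{\kappa_n}{\kappa_i}V_i(K|E)
\qquad\text{and}\qquad
g(u)=\frac{\kappa_n}{\kappa_{n-1}}h(\Phi_iK,u).
\]
Both functions are continuous, and \eqref{eq:rep} becomes
\begin{equation}\label{eq:mean}
g(\vartheta\e)=\int_{\Gr}f(\vartheta F)\,d\mu(F),\qquad\vartheta\in\SO(n).
\end{equation}
As $K$ has interior points, $f$ is positive, and hence so is $g$.

\medskip\noindent\emph{The inequalities.}
Integrating \eqref{eq:mean} over $\SO(n)$, we obtain
$\int g\,du=\int f\,dE=W_{n-i}(K)$ from Fubini's theorem and \eqref{eq:haar}. By
\eqref{eq:WA} and \eqref{eq:polar}, taking reciprocals therefore turns
\eqref{eq:main} into
\begin{equation}\label{eq:chain}
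\bigg(\int_{\Sph}g\,du\bigg)^{-n}\leq\int_{\Sph}g^{-n}\,du
\leq\int_{\Gr}f^{-n}\,dE.
\end{equation}
The first inequality is Jensen's inequality for the strictly convex function
$t\mapsto t^{-n}$, $t>0$. Applied to \eqref{eq:mean}, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
g(\vartheta\e)^{-n}\leq\int_{\Gr}f(\vartheta F)^{-n}\,d\mu(F),
\qquad\vartheta\in\SO(n),
\end{equation}
and integrating over $\SO(n)$ as before yields the second.

\medskip\noindent\emph{Equality in the first inequality.}
This holds exactly when $g$ is constant, that is, when $\Phi_iK$ is a ball
centered at the origin. We have to rule out balls with other centers. For
$F\in\Gr$, choose unit vectors $a\in F$ and $b\in F^\perp$ whose span contains
$\e$. The product $\tau\in\SO(n)$ of the reflections in $a^\perp$ and $b^\perp$
satisfies $\tau F=F$ and $\tau\e=-\e$. The substitution
$\vartheta\mapsto\vartheta\tau$ thus shows that the vector
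$\int_{\SO(n)}f(\vartheta F)\,\vartheta\e\,d\vartheta$ equals its own negative,
so it vanishes. Integrating with respect to $\mu$ and using \eqref{eq:mean} and
\eqref{eq:haar}, we get
\[
\int_{\Sph}g(u)\,u\,du=0.
\]
If $\Phi_iK$ is a ball, then $g(u)=r+\langle z,u\rangle$ for some $r>0$ and
$z\in\R^n$, and the last integral equals $z/n$. Hence $z=0$, as required.

\medskip\noindent\emph{Equality in the second inequality.}
Assume that equality holds. Since both sides of \eqref{eq:jensen} are continuous
in $\vartheta$, they agree for every $\vartheta$. By strict convexity, the
continuous function $F\mapsto f(\vartheta F)$ then coincides on the support of
$\mu$ with its mean \eqref{eq:mean}, that is,
\[
f(\vartheta F)=g(\vartheta\e)
\qquad\text{for all }\vartheta\in\SO(n)\text{ and }F\in\supp\mu.
\]
If $\supp\mu$ contains a subspace other than $\R\e$ and $\e^\perp$, then $f$ is
constant by Lemma~\ref{lem:rigid}, which is (a). Otherwise, $\mu$ is the unit
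mass at $\R\e$ or at $\e^\perp$, because these two subspaces have different
dimensions. By Example~\ref{ex:dirac}, we are then in case (b) or (c).

Conversely, in case (a), the functions $f$ and $g$ are equal to the same constant
by \eqref{eq:mean}. In cases (b) and (c), we have $g(u)=f(\R u)$ and
$g(u)=f(u^\perp)$, respectively. In all three cases, \eqref{eq:haar} gives
$\int g^{-n}\,du=\int f^{-n}\,dE$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
The inequality follows from \eqref{eq:MY} and the second inequality in
\eqref{eq:main}. Equality holds exactly when $K$ is an ellipsoid and one of
(a)--(c) is satisfied. Balls satisfy (a). If an ellipsoid satisfies (a), then the
product of its $i$ largest semiaxes equals the product of its $i$ smallest. Since
$1\leq i\leq n-1$, all semiaxes are then equal.
\end{proof}

\end{document}
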